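\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,natbib}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\kl}{\operatorname{kl}}
\newcommand{\lo}{\underline{C}_d}
\newcommand{\hi}{\overline{C}_d}

\title{\sc Optimal tests of human decision makers against algorithms when each human makes few decisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
This paper determines how many decisions each person must make before an algorithm's advantage in information can be told apart from heterogeneity in human incentives. There are $J$ decision makers with $n$ cases each. Under the null hypothesis each is Bayesian, with arbitrary private information and her own, possibly case dependent, costs. We give a test that is valid for all $n$ and $J$. Under the alternative the algorithm's predictions account for what the humans know. The test is then consistent at fixed $n$ if $n$ is at least the Helly number of the class of costs, and otherwise no test is. With constant costs two decisions suffice, and the smallest detectable average regret is of order $(nJ)^{-1/2}$. With costs linear in $d$ features, $d+2$ decisions are necessary and sufficient, and the minimax order is $(nJ)^{-1/2}+(n^{d+1}J)^{-1/(d+2)}$. With Lipschitz costs two decisions again suffice, and the order is $(nJ)^{-1/2}+(n^{2}J)^{-1/(d+2)}$. We also find the sharp order of the welfare gain that an algorithm can guarantee without learning anyone's costs.
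\end{abstract}

\section{Introduction}

Machine learning algorithms are now routinely measured against the professionals whose work they might take over. \citet{esteva} compare a neural network with dermatologists, \citet{kleinberg} compare a risk score with bail judges, and \citet{mo} compare a model of heart attack risk with the testing decisions of physicians. A common form of evidence is that the aggregate false positive rate (FPR) and true positive rate (TPR) of the humans lie below the receiver operating characteristic (ROC) curve of the algorithm.

\citet{fhtw}, henceforth FHTW, show that such evidence is inconclusive. Optimal ROC curves are concave. Doctors who know at least as much as the algorithm, but who weigh the two errors differently, can therefore average to a point below the curve. The gap may reflect \emph{information}, or it may reflect only \emph{incentives}. FHTW respond by comparing each doctor with the curve separately, and they acknowledge two limits of this remedy. It needs many cases per doctor: their analysis retains 584 of the 28,716 doctors in their data. It also requires each doctor to apply the same costs to all of her patients.

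We start from the observation that a doctor's threshold can be eliminated without being estimated. Suppose she diagnoses one patient as high risk and another as low risk, and the algorithm ranks the two the other way. If she is Bayesian with a constant threshold, the first patient is at least as likely to be ill, whatever her threshold and whatever she knows. If the algorithm is right, the second is more likely to be ill. Any doctor with two cases may contribute such a comparison. We ask how far this reasoning extends to case dependent costs, and exactly how much evidence it yields.

The paper has four results. First, we construct a test of the hypothesis that incentives explain everything. It is valid in finite samples, with arbitrary private information and arbitrary sorting of patients to doctors (Theorem \ref{th:test}). Second, for every compact convex class of costs, we show that the number of decisions needed per doctor is the Helly number of the class (Theorem \ref{th:helly}). Third, and most importantly, we find the minimax detection boundary in both $n$ and $J$, with no logarithmic gap (Theorem \ref{th:main} and Table \ref{tab}). Fourth, we determine how much of a doctor's regret an algorithm can recover when her costs are unknown (Theorem \ref{th:gain}).

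\begin{table}[ht]\centering
\caption{Smallest detectable average regret with $J$ doctors and $n$ cases each}\label{tab}
\medskip
\begin{tabular}{lcc}
\toprule
Threshold of each doctor & Cases needed & Detection boundary\\
\midrule
Constant & $2$ & $(nJ)^{-1/2}$\\
Linear in $d$ features & $d+2$ & $(nJ)^{-1/2}+(n^{d+1}J)^{-1/(d+2)}$\\
Lipschitz in $d$ features & $2$ & $(nJ)^{-1/2}+(n^{2}J)^{-1/(d+2)}$\\
\bottomrule
\end{tabular}
\end{table}

The first row is the incentive model of FHTW. Detecting a regret of $\varepsilon$ in a single doctor takes order $\varepsilon^{-2}$ of her cases in the worst case. For the population, the same number of cases suffices \emph{in total}, even if every doctor sees only two. Unknown individual thresholds then cost only a constant factor.

The rates in Table \ref{tab} concern alternatives in which the algorithm accounts for what the doctors know. Section \ref{sec:disc} shows that some such restriction is unavoidable at fixed $n$, and gives a weaker guarantee that holds without it.

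\paragraph{Related Literature}
Our null hypothesis is expected utility maximization at accurate beliefs. \citet{cm} express it through the absence of improving action switches. \citet{rambachan} characterizes its implications in observational data, including data with selectively observed outcomes, and tests it judge by judge with many cases per judge. \citet{cgy} separate skill from preferences in a structural model with quasi-random assignment. \citet{alur} test a different null, that experts have no private information. We assume that outcomes are always observed, as they are in FHTW. To our knowledge, the caseload thresholds and rates in Table \ref{tab} are new.

Removing an individual effect by comparing two observations is the device of \citet{manski}. Reranking a judge's cases while holding her release rate fixed appears in \citet{kleinberg}. \citet{kw} study what few trials per unit can identify about a population. Our likelihood ratio adapts the construction of \citet{tg} for a convex hypothesis on two Bernoulli means.

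The closest technical work is \citet{meta}. They show that $d+2$ examples per task suffice to learn a representation shared by many noiseless halfspace classifiers. They use Helly-type certificates and a subsampling argument, which we borrow and combine with the sampling lemma of \citet{clarkson} and \citet{gw}. In our problem outcomes are noisy, so the evidence depends on the sizes of the mistakes as well as on their frequency. We handle the sizes through random tolerances. A dual change of measure then removes the intercept, which is what makes the rate sharp.

Section \ref{sec:model} sets up the model and the test. Section \ref{sec:rates} states the main results. Section \ref{sec:ex} gives the examples behind the lower bounds, and Section \ref{sec:concl} concludes. The remaining proofs are in the Appendix.

\section{Testing Human Decision Makers against Algorithms}\label{sec:model}

Each of $J$ doctors sees $n$ patients, and the data of different doctors are independent. We omit the doctor's index $j$ when possible. For patient $i$ we observe features $X_i\in\mathcal X$, a diagnosis $\hat Y_i\in\{0,1\}$ and an outcome $Y_i\in\{0,1\}$. Write $Z_i=(X_i,\hat Y_i)$ and $s_i=1-2\hat Y_i$, and call $O=(Z_1,\dots,Z_n)$ the doctor's \emph{record}.

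A doctor's payoff is $\hat Y(Y-c(X))$, where the threshold function $c$ is her own. With constant costs $c_{01}$ of a false positive and $c_{10}$ of a false negative, $c=c_{01}/(c_{01}+c_{10})$. All thresholds belong to a known class
\[
\C=\{\kappa+b:\ \kappa\in\R,\ b\in\mathcal B\}.
\]
Here $\mathcal B$ is a convex set of measurable functions with $|b|\le1$ that contains $0$ and is compact in the supremum norm. Two families are of particular interest. Let $\phi:\mathcal X\to[0,1]^d$ collect the features that may affect costs.
\begin{itemize}
\item The \emph{linear family} consists of $\kappa+\gamma'\phi(x)$ with $\kappa\in\R$ and $\gamma\in\Gamma$. The set $\Gamma\subset\R^d$ is compact and convex, contains $0$, and satisfies $|\gamma'\phi(x)|\le1$ for all $\gamma\in\Gamma$ and $x$.
\item The \emph{Lipschitz family} consists of all $c$ with $|c(x)-c(x')|\le\rho(x,x')$, where $\rho(x,x')=\|\phi(x)-\phi(x')\|_\infty$.
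\end{itemize}
For $d=0$ both reduce to the constant thresholds of FHTW.

The risk vectors that would justify a record form the set
\[
Q(O)=\bigl\{q\in[0,1]^n:\ \text{some }c\in\C\text{ has } s_i(q_i-c(X_i))\le0\text{ for all }i\bigr\}.
\]
The inequalities say that positive diagnoses have risk at least the threshold and negative diagnoses have risk at most the threshold. The set $Q(O)$ is convex and contains $(\frac12,\dots,\frac12)$. It is compact, because $\kappa$ can be restricted to $[-1,2]$.

\begin{assumption}[Null hypothesis: incentives]\label{as:null}
Each doctor has an information set $\mathcal F$ that includes her record. Given $\mathcal F$, her patients' outcomes are independent with means $q_1,\dots,q_n$, and $q\in Q(O)$ almost surely.
\end{assumption}

We call such a doctor \emph{rational}. Assumption \ref{as:null} covers every rule $\hat Y_i=1\{\Pb(Y_i=1\mid X_i,U_i)>c(X_i)\}$ with private information $U_i$ and $c\in\C$. It does not restrict the joint distribution of a doctor's costs and her patients. It does not require the algorithm to be correct.

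The algorithm supplies a risk $m(z)\in(0,1)$, fixed in advance, for example by training on other data. We write $m_i=m(Z_i)$. The risk may depend on the diagnosis as well as on the features.

\begin{assumption}[Alternative hypothesis: information]\label{as:alt}
The cases of doctor $j$ are i.i.d., with $Z\sim P_j$, and
\[
\Pb(Y=1\mid X,\hat Y=1)\le m(X,1),\qquad \Pb(Y=1\mid X,\hat Y=0)\ge m(X,0).
\]
\end{assumption}

In the leading case, $m$ is the propensity score $\Pb(Y=1\mid X)$ and the doctors' private signals are noise, so that both inequalities are equalities. More generally, $m(x,1)$ and $m(x,0)$ bound how informative a diagnosis can be.

\subsection{Regret and the ROC curve in the population}

Reversing a diagnosis has predicted gain $r(Z,c)=s\,(m(Z)-c(X))$. We measure a doctor's \emph{regret} at the costs most favorable to her:
\[
R(P)=\min_{c\in\C}\ \E_P\, r(Z,c)_+ .
\]
Taking $c\equiv\frac12$ shows that $R\le\frac12$.

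Regret extends the comparison made by FHTW. In the leading case with constant thresholds, let $p=\Pb(Y=1)$ and $\tau=\Pb(\hat Y=1)$. Then
\begin{equation}\label{eq:roc}
R=\min_\kappa\{\E(m-\kappa)_++\kappa\tau\}-\E\hat YY=p(\beta_M-\beta_H)=(1-p)(\alpha_H-\alpha_M).
\end{equation}
Here $(\alpha_H,\beta_H)$ is the doctor's FPR/TPR pair, and $(\alpha_M,\beta_M)$ is the point of the machine ROC curve with the same rate $\tau$ of positive diagnoses. Thus $R>0$ exactly when the doctor lies strictly below the curve.

\subsection{An exact test in the sample}

Let $\kl(u,v)$ be the Kullback--Leibler divergence of Bernoulli$(u)$ from Bernoulli$(v)$. For each doctor, find the risks closest to the algorithm's that would justify her record, and form a likelihood ratio:
\[
\hat q=\arg\min_{q\in Q(O)}\sum_{i=1}^n\kl(m_i,q_i),\qquad
T_j=\prod_{i=1}^n\Bigl(\frac{m_i}{\hat q_i}\Bigr)^{Y_i}\Bigl(\frac{1-m_i}{1-\hat q_i}\Bigr)^{1-Y_i}.
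\]
The program is strictly convex, and its solution lies in $(0,1)^n$. \emph{The test rejects at level $\delta$ when $T=\prod_jT_j\ge1/\delta$.} A doctor whose record agrees with the algorithm at some admissible costs has $T_j=1$. In the example of the Introduction, $\hat q$ gives both patients the average of their predicted risks.

Define the evidence per doctor as $D_n(P)=\E_P\sum_i\kl(m_i,\hat q_i)$.

\begin{theorem}\label{th:test}
(i) Under Assumption \ref{as:null}, $\E T\le1$. The test therefore has level $\delta$ for every $n$, $J$ and $m$.

(ii) Let Assumption \ref{as:alt} hold with equality and with $P_j=P$ for all $j$. Every test of level $\delta$ has power at most $\delta+\sqrt{JD_n(P)/2}$. Now let $\delta=e^{-\lambda J}$ and $J\to\infty$. If $\lambda<D_n(P)$, the power of our test tends to one. If $\lambda>D_n(P)$, the power of every test tends to zero.
\end{theorem}

The test is thus optimal in the sense of Bahadur against each such alternative. What remains is to find when the evidence is positive and how large it is.

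\section{How Many Decisions Are Needed}\label{sec:rates}

\subsection{The critical caseload}

Call a finite list of triples $(x_i,\hat y_i,v_i)$ with $v_i\in(0,1)$ \emph{consistent} if some $c\in\C$ satisfies $(1-2\hat y_i)(v_i-c(x_i))\le0$ for all $i$. The \emph{Helly number} $h$ of $\C$ is the least integer such that every inconsistent list has an inconsistent sublist with at most $h$ entries. We set $h=\infty$ if there is no such integer.

\begin{theorem}\label{th:helly}
Let all doctors satisfy Assumption \ref{as:alt} with $P_j=P$, and fix $n$ and $\delta$.

(i) If $n\ge h$, then for every $m$ and every $P$ with $R(P)>0$, the type II error of the test tends to zero exponentially in $J$.

(ii) If $n<h$, there are $m$ and $P$ with $R(P)>0$ for which, with equality in Assumption \ref{as:alt}, no test has power above its level for any $J$.
\end{theorem}

For the linear family, $h\le d+2$ by Helly's theorem, and Section \ref{sec:exlin} attains this bound. For the Lipschitz family, $h=2$. Indeed, if all pairs in a list are consistent and some $\hat y_i=0$, then $c(x)=\max_{i:\hat y_i=0}\{v_i-\rho(x,x_i)\}$ fits the whole list. The larger family can need fewer decisions because regret relative to it is smaller.

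\subsection{The minimax detection boundary}

Define
\[
F_n(\varepsilon)=
\begin{cases}
n\varepsilon^2\min(1,n\varepsilon)^d\ 1\{n\ge d+2\}&\text{for the linear family},\\
n\varepsilon^2\min(1,n\varepsilon^d)\ 1\{n\ge 2\}&\text{for the Lipschitz family}.
\end{cases}
\]
Lower bounds require features that can vary freely. In the \emph{benchmark design}, $x=(v,z)\in(0,1)\times[0,1]^d$, $m=v$, $\phi(x)=z$ and $\Gamma=\{\gamma:\|\gamma\|_1\le1\}$. Put $\varepsilon_d=2^{-d-2}/(2d+4)$. Below, $\lo$ and $\hi$ are positive constants that depend only on $d$.

\begin{theorem}\label{th:main}
Let $\C$ be the linear or the Lipschitz family, and let $n,J\ge1$.

(i) For any $\mathcal X$, $\phi$ and $m$, if Assumption \ref{as:alt} holds and $J^{-1}\sum_jR(P_j)\ge\varepsilon$, then
\[
\Pb(T<1/\delta)\le\delta^{-1/2}\exp\{-\lo\,JF_n(\varepsilon)\}.
\]

(ii) In the benchmark design, for every $\varepsilon\le\varepsilon_d$ there is an alternative satisfying Assumption \ref{as:alt}, with $R(P_j)\ge\varepsilon$ for all $j$, against which every test of level $\delta$ has power at most
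\[
\delta+\sqrt{\hi\,JF_n(\varepsilon)} .
\]
\end{theorem}

Solving $JF_n(\varepsilon)=1$ gives Table \ref{tab}. The test does not need to know $\varepsilon$, the distribution of the patients, or how regret is distributed across doctors. Once $d\ge1$, the division of cases among doctors matters: the linear family has the parametric rate $(nJ)^{-1/2}$ only when $n$ is at least of order $J$.

\begin{remark}\label{rem:explicit}
Caseloads may differ, in which case $JF_n(\varepsilon)$ in part (i) becomes $\sum_jF_{n_j}(R(P_j))$. For constant thresholds the type II error is at most
\[
\delta^{-1/2}\exp\Bigl\{-\tfrac25\sum_j\lfloor n_j/2\rfloor R(P_j)^2\Bigr\}.
\]
Consider a sample of the size reported by FHTW, with 1,137,010 cases and 28,716 doctors. However the cases are divided, a regret of $0.0042$ per doctor is detected at level $0.05$ with probability at least $0.9$.
\end{remark}

\begin{remark}
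The right $m$ need not be known. Given $M$ candidates, the average of their statistics $T$ still has null expectation at most one. If one candidate satisfies the conditions of part (i), the bound holds with $\delta^{-1/2}$ replaced by $(M/\delta)^{1/2}$.
\end{remark}

\subsection{Replacing decisions within a caseload}

A few cases cannot reveal a doctor's costs, but her diagnoses can still be improved. Suppose the algorithm reviews her record and reverses diagnosis $i$ with probability $w_i$. By the minimax theorem, the largest predicted gain that it can guarantee for all admissible costs is
\[
G(O)=\max_{w\in[0,1]^n}\ \inf_{c\in\C}\ \sum_iw_i\,r(Z_i,c)=\min_{c\in\C}\sum_i r(Z_i,c)_+\ \ge0 .
\]
Because $\kappa$ is unrestricted, a maximizer has $\sum_iw_is_i=0$. It leaves the expected number of positive diagnoses unchanged. Under Assumption \ref{as:alt}, taking $c\equiv0$ shows that it adds at least $G(O)$ expected true positives and removes as many false positives. The revised diagnoses therefore weakly dominate every doctor in both FPR and TPR. With constant thresholds and $m=m(x)$, the rule keeps only the doctor's \emph{number} of positive diagnoses and assigns them to the patients with the highest risk.

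\begin{theorem}\label{th:gain}
For the linear family, $n\ge d+2$ and every $P$ with regret $R$,
\[
\lo\,R\min(1,nR)^{d+1}\ \le\ \frac1n\E_PG(O)\ \le\ R .
\]
In the benchmark design, for every $R\le\varepsilon_d$ there is a $P$ with regret $R$ for which $\E_PG(O)/n\le\hi R\min(1,nR)^{d+1}$, and for which $G(O)=0$ whenever $n\le d+1$.
\end{theorem}

Batches of order $1/R$ cases are thus sufficient, and in the worst case necessary, to recover a constant fraction of a doctor's regret.

\subsection{Discussion: assignment and private information}\label{sec:disc}

The lower bounds above use the freedom in Assumption \ref{as:null} to sort patients to doctors. The next result shows how much survives without that freedom.

\begin{proposition}\label{pr:random}
Take the linear family in the benchmark design, and let $\varepsilon\le\varepsilon_d$. There are two populations of doctors with the following properties. All doctors draw i.i.d.\ patients from one distribution of $(X,Y)$, whose propensity score is $m$. The first population is rational. The second satisfies Assumption \ref{as:alt} and has mean regret $\varepsilon$. The total variation distance between the data of $J$ doctors drawn from the two populations is zero if $n\le d+1$, and at most $J(\hi n\varepsilon)^{d+2}$ in general. If $d=0$, another such pair has distance at most $4\varepsilon\sqrt{nJ}$.
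\end{proposition}

Random assignment and a correct algorithm therefore do not change the critical caseload, the rate $J^{-1/(d+2)}$ at fixed $n$, or the boundary for constant thresholds. For $d\ge1$ we do not determine the exact dependence on $n$ under this smaller null.

We next drop Assumption \ref{as:alt} and return to constant thresholds. Let each doctor's cases be i.i.d.\ with $\Pb(Y=1\mid X)=m(X)$, and let her private information be arbitrary. Her shortfall from the machine ROC curve is $\Delta_j=p(\beta_M-\beta_H)$, as in \eqref{eq:roc}, and may now be negative. Let $M_i$ indicate the $\sum_l\hat Y_l$ patients of highest risk, and put $V_j=\sum_i(M_i-\hat Y_i)Y_i$.

\begin{proposition}\label{pr:private}
(i) The test that rejects when $\sum_jV_j\ge\sqrt{nJ\log(1/\delta)/2}$ has level $\delta$ under Assumption \ref{as:null} with constant thresholds. Suppose that, for each doctor, $m(X)$ has no atoms and has an $L$-Lipschitz quantile function. Then the power is at least $1-\delta$ whenever
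\[
\frac1J\sum_j\Delta_j\ \ge\ \frac{1+3L}{n}+4\sqrt{\frac{\log(1/\delta)}{nJ}} .
\]

(ii) For every $n$ there are two populations of doctors, facing the same patient distribution, whose data have the same distribution. The first is rational. In the second, more than half of the doctors have $\Delta_j=1/(16n^2)$ and the rest are rational.
\end{proposition}

With unrestricted private information, then, no fixed caseload detects every shortfall. Pooling still lowers the caseload needed for an average shortfall $\varepsilon$ from order $\varepsilon^{-2}$ to order $\varepsilon^{-1}$. The two parts concern different classes of alternatives, and we do not claim that either rate is sharp.

\section{Synthetic Examples}\label{sec:ex}

This section proves the lower bounds. All examples use the benchmark design, and outcomes are Bernoulli$(v)$ unless stated otherwise. We use $\kl(u,u')\le(u-u')^2/\{u'(1-u')\}$, and in particular $\kl(\frac12\pm\eta,\frac12)\le4\eta^2$.

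\subsection{Mistakes that take $d+2$ cases to see}\label{sec:exlin}

Fix $0<\eta\le1/(2d+4)$. Let $e_1,\dots,e_d$ be the unit vectors, and consider the patients
\[
x_0=(\tfrac12,0),\qquad x_l=(\tfrac12,e_l)\ \ (1\le l\le d),\qquad x_{d+1}=\Bigl(\tfrac12+\eta,\ \eta\sum_le_l\Bigr),
\]
with probabilities $(1-d\eta)/2$, $\eta/2$ and $1/2$ respectively. The pattern $\sigma^*$ gives a negative diagnosis at $x_{d+1}$ and positive diagnoses elsewhere. Every linear threshold satisfies $c(x_{d+1})=(1-d\eta)c(x_0)+\eta\sum_{l=1}^dc(x_l)$. Hence $\E r(Z,c)=\eta/2$ for all $c$. Since $c\equiv\frac12$ gives $\E r_+=\eta/2$, the regret is $\eta/2$.

The thresholds
\begin{equation}\label{eq:cl}
c_0=\tfrac12+\frac{\eta\,(1-\sum_lz_l)}{1-d\eta},\qquad c_l=\tfrac12+z_l\ \ (1\le l\le d),\qquad c_{d+1}=\tfrac12
\end{equation}
all belong to the linear family. For $0\le l\le d+1$, the threshold $c_l$ equals $m$ at each of the patients other than $x_l$, and at $x_l$ it calls for the opposite of $\sigma^*$. A record that omits any one patient type is therefore justified by $q=m$. Any other record is justified by $q\equiv\frac12$, at a divergence of at most $4n\eta^2$. With $\eta=2\varepsilon$, it follows that $D_n=0$ for $n\le d+1$, and that
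\[
D_n\le4n\eta^2\,\Pb(x_1,\dots,x_d\text{ all appear})\le16\,n\varepsilon^2\min(1,n\varepsilon)^d .
\]
With Theorem \ref{th:test}(ii), this proves Theorem \ref{th:main}(ii) for the linear family.

Next fix $\eta=1/(2d+4)$. Draw a patient as above with probability $\omega$, and otherwise draw the patient $(\frac14,0)$, who always receives a negative diagnosis. That diagnosis is optimal under every threshold in \eqref{eq:cl}. The pattern $\sigma^*$ now has regret $R=\omega\eta/2$. Moreover $G(O)=0$ unless all of $x_0,\dots,x_{d+1}$ appear, and $G(O)$ never exceeds the number of copies of $x_{d+1}$. A union bound gives $\E G\le(n\omega)^{d+2}$. Together with $\E G\le nR$, this proves the last claim of Theorem \ref{th:gain}.

Every pattern of diagnoses on $x_0,\dots,x_{d+1}$ other than $\sigma^*$ is rational: if it differs from $\sigma^*$ at $x_l$, it is optimal under $c_l$. Let the first population be uniform on the patterns at odd Hamming distance from $\sigma^*$, and the second uniform on those at even distance. The second has mean regret $2^{-d-2}\omega\eta$, which equals $\varepsilon$ for a suitable $\omega\le1$. In both populations any $d+1$ coordinates of the pattern are uniform. A doctor's data can therefore be coupled to agree unless all $d+2$ patient types appear. That event is impossible for $n\le d+1$ and has probability at most $(n\omega)^{d+2}$ in general. This proves the first claim of Proposition \ref{pr:random}.

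For the second claim, let $v=\frac12\pm2\varepsilon$ with equal probability, and let $\hat Y$ be an independent fair coin. With Bernoulli$(v)$ outcomes the regret is $\varepsilon$. If instead $\Pb(Y=1\mid v,\hat Y)=v+2\varepsilon(2\hat Y-1)$, the propensity score is still $v$ and the doctor is rational at $c=\frac12$. The divergence per case is at most $64\varepsilon^2/3$, and Pinsker's inequality gives the claim.

\subsection{Mistakes that take two similar cases to see}

Let $z$ be uniform on a grid of at least $(2\varepsilon)^{-d}$ points with spacing $2\varepsilon$. Independently, let $(v,\hat Y)$ equal $(\frac12+\varepsilon,0)$ or $(\frac12-\varepsilon,1)$ with equal probability. A Lipschitz threshold depends only on $z$, so $\E r(Z,c)=\varepsilon$ for every $c$, and $R\ge\varepsilon$.

Given a record, set $q_i=m_i$ if no other case has the same $z$, and $q_i=\frac12$ otherwise. These values differ by at most $2\varepsilon$, so a Lipschitz threshold passes through all of them, and $q\in Q(O)$. Hence
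\[
D_n\le4n\varepsilon^2\min\{1,(n-1)(2\varepsilon)^d\}.
\]
This proves Theorem \ref{th:main}(ii) for the Lipschitz family.

\subsection{Mistakes concealed by better informed colleagues}

Let $v\in\{\frac38,\frac58\}$ with equal probability, and let $\hat Y$ be an independent fair coin. A doctor of type $t\in[-\frac18,\frac14]$ has
\[
\Pb(Y=1\mid v,\hat Y)=v+(\tfrac18+t)(2\hat Y-1).
\]
She is rational at $c=\frac12$ when $t\ge0$, and her shortfall is $-t/2$. The probability of any data set of $n$ cases is a polynomial in $t$ of degree at most $n$.

Put $t_*=-1/(8n^2)$, and let $t_0,\dots,t_n$ be the extremal points of the Chebyshev polynomial of degree $n$ on $[0,\frac14]$. Lagrange interpolation gives $f(t_*)=\sum_k\ell_kf(t_k)$ for every polynomial $f$ of degree at most $n$. The weights alternate in sign and sum to one. Applying the formula to the Chebyshev polynomial gives
\[
\sum_k|\ell_k|=\cosh\bigl(n\operatorname{arccosh}(1+n^{-2})\bigr)\le\cosh\sqrt2<3 .
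\]
Consider the measure with mass $(\ell_k)_+$ at each $t_k$, and the measure with mass $(-\ell_k)_+$ at each $t_k$ and mass one at $t_*$. They have the same moments up to order $n$ and a common total mass below two. Normalizing them proves Proposition \ref{pr:private}(ii).

\section{Conclusion}\label{sec:concl}

Whether an algorithm's advantage is due to information or to incentives can be decided for a population even when it cannot be decided for any of its members. The caseload required is set by the geometry of the admissible costs, and one convex program per doctor gives a test with the minimax rate. The same comparisons yield revised diagnoses that respect each doctor's unknown preferences.

Our results assume that all outcomes are observed, and our constants deteriorate quickly with $d$. The sharp boundaries under selectively observed outcomes, and under unrestricted private information, are left open.

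\appendix
\section{Appendix}

\subsection{Additional Lemmas}

For a finite set $S$ of cases, define
\[
I(S)=\min_{c\in\C}\sum_{i\in S}r(Z_i,c)_+^2 .
\]
This quantity is nondecreasing in $S$ and superadditive over disjoint sets. Let $I_n$ be its value for $n$ i.i.d.\ cases from $P$, and put $\Psi_n(P)=-\log\E e^{-I_n/2}$. Then $\Psi_{n+n'}\ge\Psi_n+\Psi_{n'}$.

In all minima over $\C$ of sums of positive parts, $\kappa$ can be restricted to $[-1,2]$, so the minima are attained. We write $\gtrsim$ for an inequality up to a positive factor depending only on $d$. We use Helly's theorem in the following form: a finite family of convex subsets of $\R^k$ with empty intersection has a subfamily of at most $k+1$ members with empty intersection.

\begin{lemma}\label{lem:power}
Under Assumption \ref{as:alt}, $\Pb(T<1/\delta)\le\delta^{-1/2}\exp\{-\sum_j\Psi_n(P_j)\}$.
\end{lemma}
\begin{proof}
We have $s_i(m_i-\hat q_i)\ge0$ for each $i$. Otherwise, replacing $\hat q_i$ by $m_i$ would remain feasible and lower the objective. The $i$th factor of $T_j^{-1/2}$ is therefore nonincreasing in $s_iY_i$. By Assumption \ref{as:alt}, its expectation given the record is at most its expectation under Bernoulli$(m_i)$, which is
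\[
\sqrt{m_i\hat q_i}+\sqrt{(1-m_i)(1-\hat q_i)}\le\sqrt{1-(m_i-\hat q_i)^2}\le e^{-(m_i-\hat q_i)^2/2}.
\]
If $c$ justifies $\hat q$, then $r(Z_i,c)\le s_i(m_i-\hat q_i)$, so $\sum_i(m_i-\hat q_i)^2\ge I_n$. The outcomes are independent given the record. Hence $\E T_j^{-1/2}\le e^{-\Psi_n(P_j)}$. Apply Markov's inequality to $T^{-1/2}$.
\end{proof}

\begin{lemma}\label{lem:dual}
Let $R=R(P)>0$. There is a measurable function $w(z)\in[0,1]$ such that $\E[w(Z)r(Z,c)]\ge R$ for all $c\in\C$ and
\[
a:=\E[w(Z)(1-\hat Y)]=\E[w(Z)\hat Y]\in(0,\tfrac12].
\]
\end{lemma}
\begin{proof}
The functions $0\le w\le1$ form a convex, weak-$*$ compact subset of $L^\infty(P)$. The map $(w,c)\mapsto\E[wr]$ is affine and continuous in each argument. By the minimax theorem of \citet{sion},
\[
\max_w\inf_c\E[wr]=\inf_c\max_w\E[wr]=R.
\]
Since $\kappa$ ranges over $\R$, a maximizer has $\E[ws]=0$. Finally, $a>0$ because $R>0$.
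\end{proof}

The next lemma combines the arguments of \citet{clarkson} and \citet{meta}.

\begin{lemma}\label{lem:sample}
Let $\Theta\subset\R^k$ be nonempty, compact and convex. Let $H_1,H_2,\dots$ be i.i.d.\ sets, each defined by one weak linear inequality, with $\Pb(\theta\notin H_1)\ge\pi>0$ for all $\theta\in\Theta$. Then for $N\ge k+1$,
\[
p_N:=\Pb(\Theta\cap H_1\cap\dots\cap H_N=\emptyset)\ge\frac12\Bigl(\frac{\min(1,N\pi)}{3(k+1)^2}\Bigr)^{k+1}.
\]
\end{lemma}
\begin{proof}
Put $N_*=\lceil2(k+1)/\pi\rceil$ and draw $N_*+1$ sets. Call $i$ \emph{extreme} if $\Theta\cap\bigcap_{l\ne i}H_l$ is nonempty and its point of least Euclidean norm is outside $H_i$. Let $\nu$ be the least norm on the full intersection, with $\nu=\infty$ if that intersection is empty.

The convex sets $\Theta\cap H_l\cap\{\|\theta\|<\nu\}$ have no common point, so some $k+1$ of them have none. If $i$ is extreme, uniqueness of the point of least norm shows that all these sets other than the $i$th do have a common point. Thus $i$ is one of the $k+1$ indices. By exchangeability,
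\[
\frac{k+1}{N_*+1}\ge\Pb(N_*+1\text{ is extreme})\ge\pi(1-p_{N_*}).
\]
Hence $p_{N_*}\ge\frac12$, which settles the case $N\ge N_*$.

For $N<N_*$, select $N$ of $N_*$ sets uniformly at random. When the $N_*$ sets have no common point in $\Theta$, some $k+1$ of them have none. These are all selected with probability
\begin{equation}\label{eq:sub}
\prod_{l=0}^{k}\frac{N-l}{N_*-l}\ge\Bigl(\frac{N}{(k+1)N_*}\Bigr)^{k+1}.
\end{equation}
Now use $N_*\le3(k+1)/\pi$.
\end{proof}

\begin{lemma}\label{lem:linear}
For the linear family and $n\ge d+2$, $\Psi_n(P)\gtrsim nR^2\min(1,nR)^d$.
\end{lemma}
\begin{proof}
Assume $R>0$. The main task is to show that
\begin{equation}\label{eq:goal}
\E\min(I_n,1)\gtrsim R\min(1,nR)^{d+1}\qquad(n\ge d+2).
\end{equation}
Take $w$ and $a$ from Lemma \ref{lem:dual}, and put $t=R/a\ge2R$. Mark each case independently with probability $w(Z)$. A case is marked with a negative diagnosis with probability $a$, and marked with a positive diagnosis with probability $a$. Let $P^0$ and $P^1$ be its conditional distributions on these two events. Given which indices fall in each event, the marked cases are independent with these distributions. Match the two kinds of marked cases into pairs, in order of their indices.

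\emph{Step 1: pairs.} For a pair $(Z^0,Z^1)\sim P^0\times P^1$ and $c=\kappa+\gamma'\phi$, the sum
\[
g(\gamma)=r(Z^0,c)+r(Z^1,c)
\]
does not depend on $\kappa$. It is affine in $\gamma$ and at most $3$ on $\Gamma$. By Lemma \ref{lem:dual}, $\E g(\gamma)\ge t$ for all $\gamma\in\Gamma$, so $t\le3$. Also
\[
r(Z^0,c)_+^2+r(Z^1,c)_+^2\ge\tfrac12g_+^2\ge t\,(g-t/2)_+ .
\]
Let $S$ consist of $N\ge d+1$ independent pairs, with sums $g_1,\dots,g_N$. Draw independent tolerances $u_l$ uniformly from $[t/2,\,t/2+3]$, and set $H_l=\{\gamma:g_l(\gamma)\le u_l\}$. Given the pairs, a point $\gamma\in\Gamma$ is outside $H_l$ with probability $(g_l(\gamma)-t/2)_+/3$. The expectation of this probability is at least $t/6$. A union bound at the best $\gamma$ gives
\[
\Pb\Bigl(\Gamma\cap\bigcap_lH_l=\emptyset\Bigm|S\Bigr)\le\min\Bigl\{1,\frac{I(S)}{3t}\Bigr\}\le\frac3t\min\{I(S),1\}.
\]
Taking expectations and applying Lemma \ref{lem:sample} in dimension $d$,
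\begin{equation}\label{eq:pairs}
\E\min\{I(S),1\}\gtrsim t\min(1,Nt)^{d+1}.
\end{equation}

\emph{Step 2: many marked cases.} Suppose $na\ge16(d+1)$. By Chebyshev's inequality, each of the two marked counts is below $na/2$ with probability at most $1/4$. With probability at least $1/2$ there are therefore at least $na/2\ge d+1$ pairs. Since $at=R$ and $t\ge R$, \eqref{eq:pairs} implies \eqref{eq:goal}.

\emph{Step 3: few marked cases.} Suppose $na<16(d+1)$, and draw $n'=\lceil16(d+1)/a\rceil>n$ cases. With probability at least $1/2$ they contain $d+1$ pairs. Let $S$ be the $2d+2$ cases in the first $d+1$ pairs. Conditional on this event, \eqref{eq:pairs} gives $\E\min\{I(S),1\}\gtrsim t^{d+2}$.

Put $\nu=\min_c\max_{i\in S}r(Z_i,c)_+$, so that $I(S)\le(2d+2)\nu^2$. If $\nu>0$, the convex sets $\{(\kappa,\gamma)\in\R\times\Gamma:r(Z_i,c)<\nu\}$, $i\in S$, have no common point. By Helly's theorem in $\R^{d+1}$, some $S'\subset S$ with $|S'|\le d+2$ satisfies
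\[
I(S')\ge\nu^2\ge I(S)/(2d+2).
\]
A uniformly chosen subset of $n$ of the $n'$ cases is an i.i.d.\ sample from $P$. As in \eqref{eq:sub}, it contains $S'$ with probability $\gtrsim(n/n')^{d+2}\gtrsim(na)^{d+2}$. Therefore
\[
\E\min(I_n,1)\gtrsim(nat)^{d+2}=(nR)^{d+2}\ge R\min(1,nR)^{d+1},
\]
which completes the proof of \eqref{eq:goal}.

\emph{Step 4: blocks.} Since $e^{-x/2}\le1-\min(x,1)/3$ for $x\ge0$, we have $\Psi_n\ge\E\min(I_n,1)/3$. This proves the lemma when $nR\le1$. If $nR>1$, put $n_0=\max(d+2,\lceil1/R\rceil)$. Then $n_0\le n$ and $n_0\le(d+2)/R$. Hence $\Psi_n\ge\lfloor n/n_0\rfloor\Psi_{n_0}\gtrsim nR\cdot R$.
\end{proof}

\begin{lemma}\label{lem:lip}
For the Lipschitz family and $n\ge2$, $\Psi_n(P)\gtrsim nR^2\min(1,nR^d)$.
\end{lemma}
\begin{proof}
Assume $R>0$. Partition $\mathcal X$ into $K\le(5/R)^d$ cells of $\rho$-diameter at most $R/4$, and choose a point $x_A$ in each cell $A$. Let $\mu_0$ and $\mu_1$ be the restrictions of the measure $w\,dP$ of Lemma \ref{lem:dual} to negative and positive diagnoses. Each has mass $a\le\frac12$.

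\emph{Step 1: a sparse matching of cells.} Consider the transportation problem with marginals $\mu_0(A)$ and $\mu_1(B)$ and costs $\rho(x_A,x_B)$. It has an optimal vertex $(\pi_e)$, indexed by edges $e=(A,B)$, with at most $2K$ positive entries. By Kantorovich--Rubinstein duality, its cost equals $\sum_Ac(x_A)\{\mu_0(A)-\mu_1(A)\}$ for some $1$-Lipschitz function $c$, which extends to a member of $\C$. Replacing each point by its representative changes $\int c\,d(\mu_0-\mu_1)$ by at most $2a\cdot R/4\le R/4$. Lemma \ref{lem:dual} therefore gives
\[
\int m\,d\mu_0-\int m\,d\mu_1-\sum_e\pi_e\,\rho(x_A,x_B)\ge\tfrac34R .
\]
For an edge with $\pi_e>0$, draw $Z^0\sim\mu_0(\cdot\mid A)$ and $Z^1\sim\mu_1(\cdot\mid B)$ independently. Define
\[
g_e=m(Z^0)-m(Z^1)-\rho(x_A,x_B)-R/2,\qquad t_e=(\E g_e)_+ .
\]
Then $g_e\le1$, and $r(Z^0,c)+r(Z^1,c)\ge g_e$ for every $c\in\C$. Moreover $\sum_e\pi_et_e\ge\frac34R-aR/2\ge R/2$.

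\emph{Step 2: pairs.} Give each case at most one random label. For $e=(A,B)$, a negative diagnosis in $A$ receives label $(e,0)$ with probability $w(Z)\pi_e/\mu_0(A)$. A positive diagnosis in $B$ receives label $(e,1)$ with probability $w(Z)\pi_e/\mu_1(B)$. Each label then has probability $\pi_e$, and the labelled cases have the conditional distributions used in Step 1.

Let $N_e$ be the smaller of the counts of $(e,0)$ and $(e,1)$, and form $N_e$ pairs. Each pair contributes at least $(g_e)_+^2/2$ to $I_n$. We have $\E e^{-(g_e)_+^2/4}\le1-t_e^2/5=:\zeta_e$. Therefore
\[
\E e^{-I_n/2}\le\E\prod_e\zeta_e^{N_e}\le\prod_e\E\,\zeta_e^{N_e}.
\]
The last step holds because multinomial counts are negatively associated \citep{jp}. In particular, the expectation of a product of nonnegative nonincreasing functions of disjoint sets of counts is at most the product of the expectations.

\emph{Step 3: summation.} For a given $e$, form $\lfloor n/n_0\rfloor\ge n/(2n_0)$ disjoint blocks of size $n_0=\min(n,\lceil1/\pi_e\rceil)\ge2$. Note that $n_0\pi_e\le3/2$. By considering its two halves, a block contains both labels with probability at least $(1-e^{-n_0\pi_e/3})^2\ge(n_0\pi_e)^2/16$. Since $N_e$ is at least the number of such blocks,
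\[
-\log\E\,\zeta_e^{N_e}\ge\frac{t_e^2\,n\pi_e\min(1,n\pi_e)}{160}.
\]
By the Cauchy--Schwarz inequality,
\[
\frac{R^2}4\le\Bigl\{\sum_et_e^2\,n\pi_e\min(1,n\pi_e)\Bigr\}\sum_e\max\Bigl(\frac{\pi_e}n,\frac1{n^2}\Bigr)\le160\,\Psi_n\Bigl(\frac1{2n}+\frac{2K}{n^2}\Bigr).
\]
Thus $\Psi_n\ge nR^2\min(1,n/K)/1600$, and the lemma follows from $K\le(5/R)^d$.
\end{proof}

\subsection{Proofs of the Main Results}

\begin{proof}[Proof of Theorem \ref{th:test}]
(i) Put $\theta_i=(m_i-\hat q_i)/\{\hat q_i(1-\hat q_i)\}$. The first order condition for $\hat q$ on the convex set $Q(O)$ is $\sum_i\theta_i(q_i-\hat q_i)\le0$ for all $q\in Q(O)$. Under Assumption \ref{as:null},
\[
\E[T_j\mid\mathcal F]=\prod_i\{1+\theta_i(q_i-\hat q_i)\}\le\exp\Bigl\{\sum_i\theta_i(q_i-\hat q_i)\Bigr\}\le1,
\]
where every factor is nonnegative. Independence across doctors and Markov's inequality give (i).

(ii) Let $\Pb_0$ draw the records as under the alternative, and then draw independent Bernoulli$(\hat q_i)$ outcomes. It satisfies Assumption \ref{as:null} with $\mathcal F=\sigma(O)$. The likelihood ratio of the alternative to $\Pb_0$ is $T$, so their divergence is $JD_n(P)$. Pinsker's inequality gives the first claim.

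Since $D_n(P)\le n\log2$, the law of large numbers gives $J^{-1}\log T\to D_n(P)$. This proves the claim for $\lambda<D_n(P)$. For any test of level $\delta$ and any $u>0$, a change of measure bounds the power by $\Pb(T>u)+u\delta$. Take $u=e^{\lambda'J}$ with $D_n(P)<\lambda'<\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:helly}]
(i) The class with $\kappa\in[-1,2]$ is compact, and $r(Z,c)_+$ is $1$-Lipschitz in $c$. The uniform law of large numbers gives $\min_cN^{-1}\sum_{i\le N}r(Z_i,c)_+\to R>0$ almost surely. An infinite sample therefore almost surely contains an inconsistent list of triples $(X_i,\hat Y_i,m_i)$, and hence an inconsistent list of $h$ cases. There are countably many sets of $h$ indices, and all have the same distribution. Thus $\Pb(I_h>0)>0$, and $\Psi_n\ge\Psi_h>0$. Apply Lemma \ref{lem:power}.

(ii) Since $n<h$, some minimal inconsistent list has more than $n$ entries. By minimality its pairs $(x_i,\hat y_i)$ are distinct. Choose $m$ with $m(x_i,\hat y_i)=v_i$, and let $P$ be uniform on these pairs. The minimum defining $R$ is attained, so $R>0$. Every record of $n$ cases omits an entry, so $(m_1,\dots,m_n)\in Q(O)$. Hence $D_n(P)=0$, and Theorem \ref{th:test}(ii) applies.
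\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Part (ii) was proved in Section \ref{sec:ex}. For part (i), write $R_j=R(P_j)$. Lemmas \ref{lem:linear} and \ref{lem:lip} give $\Psi_n(P_j)\gtrsim F_n(R_j)$. The ratio $F_n(R)/R$ is nondecreasing, and the doctors with $R_j\ge\varepsilon/2$ have total regret at least $J\varepsilon/2$. Therefore
\[
\sum_jF_n(R_j)\ge\frac{J\varepsilon}2\cdot\frac{F_n(\varepsilon/2)}{\varepsilon/2}\ge2^{-d-2}JF_n(\varepsilon).
\]
Apply Lemma \ref{lem:power}. That lemma and its proof are unchanged when caseloads differ.
\end{proof}

\begin{proof}[Proof of the bound in Remark \ref{rem:explicit}]
With constant thresholds, $I_2$ is zero if the two diagnoses agree. Otherwise it is half the squared positive part of the risk of the negative case minus that of the positive case. In the notation of Lemma \ref{lem:linear}, $\E I_2\ge a^2\E g_+^2\ge a^2t^2=R^2$. Also $I_2\le\frac12$, and $e^{-x/2}\le1-\frac25x$ on $[0,\frac12]$. Hence $\Psi_n\ge\frac25\lfloor n/2\rfloor R^2$, and Lemma \ref{lem:power} applies.
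\end{proof}

\begin{proof}[Proof of Theorem \ref{th:gain}]
Evaluating at the minimizer in the definition of $R$ gives $\E G\le nR$. For the lower bound, let $\Theta=[-1,2]\times\Gamma$, on which $r\le3$. Draw independent $u_i$ uniformly from $[0,3]$, and put $H_i=\{(\kappa,\gamma):r(Z_i,c)\le u_i\}$. Each point of $\Theta$ is outside $H_i$ with probability at least $R/3$. Given the record, a union bound shows that $\Theta\cap\bigcap_iH_i$ is empty with probability at most $G(O)/3$.

Lemma \ref{lem:sample} in dimension $d+1$ gives $\E G\gtrsim\min(1,nR)^{d+2}$. This is the claim when $nR\le1$. When $nR>1$, superadditivity of $G$ and the blocks in Step 4 of Lemma \ref{lem:linear} give $\E G\gtrsim nR$. Sharpness was proved in Section \ref{sec:exlin}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:private}(i)]
Since $\sum_i(M_i-\hat Y_i)=0$, a rational doctor has
\[
\E[V_j\mid\mathcal F]=\sum_i(M_i-\hat Y_i)(q_i-c)\le0 .
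\]
Given the information sets, $\sum_jV_j$ is a sum of $nJ$ independent terms, each with range at most one. Hoeffding's inequality gives the level.

For the power, fix a doctor. Write $m(X_i)=\ell(\xi_i)$, where $\xi_i$ is a uniformly distributed function of $X_i$, and $\ell$ is nonincreasing and $L$-Lipschitz. Put
\[
M_i^*=1\{\xi_i\le\tau\},\qquad N=\sum_i\hat Y_i,\qquad N^*=\sum_iM_i^* .
\]
Then $\Delta_j=\E(M_i^*-\hat Y_i)Y_i$, $\E(N-N^*)=0$ and $\E(N-N^*)^2\le n$.

Let $M_i'$ indicate that the rank of $\xi_i$ is at most $N-\hat Y_i$. Then $M_i'\le M_i$, with strict inequality for at most one $i$. Moreover, $M_i'$ depends only on the features and on the other patients' diagnoses, so $\E M_i'Y_i=\E M_i'm_i$. Hence $\E\sum_iM_iY_i\ge\E\sum_iM_im_i-1$.

Let $B$ be the Kolmogorov distance between the empirical distribution of the $\xi_i$ and the uniform distribution. The inequality $\Pb(B>u)\le2e^{-2nu^2}$ of \citet{massart} gives $\E B^2\le1/n$. Exactly $|N-N^*|$ indices have $M_i\ne M_i^*$, and each of them satisfies $|\xi_i-\tau|\le2B+|N-N^*|/n$. Thus
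\[
\E\sum_i(M_i-M_i^*)m_i\ge\ell(\tau)\,\E(N-N^*)-L\,\E\Bigl[|N-N^*|\Bigl(2B+\frac{|N-N^*|}n\Bigr)\Bigr]\ge-3L .
\]
It follows that $\E V_j\ge n\Delta_j-1-3L$.

Changing one case changes its own term in $V_j$ by at most two, and changes at most two of the other $M_i$. By McDiarmid's inequality, $\sum_jV_j$ falls more than $\sqrt{8nJ\log(1/\delta)}$ below its mean with probability at most $\delta$. The claim follows because $\sqrt8+\sqrt{1/2}<4$.
\end{proof}

\end{document}
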